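\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\ER}{\exists\R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\link}{Lk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cudim}{cudim}

\begin{document}
\title{The complexity and dimension of convex union representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simplicial complex is convex union representable if it is the nerve of finitely many convex open sets whose union is convex. Jeffs and Novik introduced these complexes as local models for convex neural codes and raised the problem of characterizing them. We prove that for every fixed $k\ge 2$, recognizing the $k$-dimensional ones is complete for the existential theory of the reals. We also determine, up to a constant in the exponent, the ambient dimension that a representation can require: it is $n^{\Theta(k)}$ for $k$-dimensional complexes on $n$ vertices and $2^{\Theta(n)}$ in general, and it is at least linear in $n$ already for $k=2$. Finally, we construct an evasive convex union representable complex, a convex union representable complex whose Alexander dual is not one, and a shellable $3$-ball that is not convex union representable. These results answer five of the six questions of Jeffs and Novik.
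\end{abstract}

\maketitle

\section{Introduction}

This paper determines how hard it is to recognize convex union representable complexes, and how much room is needed to represent them. A simplicial complex is \emph{$d$-representable} if it is the nerve of convex sets in $\R^d$. It is \emph{$d$-convex union representable} if the sets can be chosen open and with convex union, and \emph{convex union representable} if this is possible for some $d$. When $d$ is unrestricted, ordinary representability is no condition at all: a $k$-dimensional complex on $n$ vertices is both $n$-representable and $(2k+1)$-representable, see \cite{Tancer}. We show that the convexity of the union changes the picture completely.

Convex union representable complexes come from the theory of convex neural codes, where they arise as the links of missing codewords. Adapting an argument of Wegner \cite{Wegner}, Chen, Frick, and Shiu \cite{CFS} proved that they are collapsible. Jeffs and Novik \cite{JN} disproved the converse and found several stronger necessary conditions. They left the characterization problem open and ended with six questions. They also recorded an observation of Tancer that recognizing $2$-convex union representable complexes is NP-hard. That reduction produces cones, all of which are convex union representable, so it gives no information when $d$ is unrestricted.

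Our main results are as follows.
\begin{itemize}
\item For each fixed $k\ge 2$, it is $\ER$-complete to decide whether a $k$-dimensional complex is convex union representable; see Theorem \ref{thm:complete}. Thus, unless $\mathrm{NP}=\ER$, the property has no efficiently checkable certificate comparable to a shelling or a sequence of collapses.
\item The largest ambient dimension needed by a convex union representable complex on $n$ vertices is $2^{\Theta(n)}$. For $k$-dimensional complexes it is $n^{\Theta(k)}$, and for $k=2$ it is at least linear in $n$; see Corollary \ref{cor:growth}. This answers \cite[Questions 10.6 and 10.7]{JN} affirmatively.
\item Some $2$-dimensional convex union representable complexes are evasive; see Corollary \ref{cor:evasive}. This answers \cite[Question 10.2]{JN}.
\item Alexander duality does not preserve convex union representability; see Theorem \ref{thm:dual}. This answers \cite[Question 10.3]{JN}.
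\item In every dimension $d\ge 3$ there is a shellable ball that is not convex union representable; see Theorem \ref{thm:ball}. This answers \cite[Question 10.4]{JN}.
\end{itemize}
We do not treat the remaining question, which concerns subdivisions.

The closest earlier results are about codes. Kunin, Lienkaemper, and Rosen \cite{KLR} used pseudoline arrangements to show that convexity of codes is $\ER$-hard, and Jeffs \cite{Jeffs} found codes whose embedding dimension is exponential in the number of neurons. These arguments use the fact that a code records which sets cover which others. A nerve does not record this, and the point of our constructions is to recover enough of it by homological means. Reductions from stretchability to intersection problems go back to Kratochv\'il and Matou\v{s}ek \cite{KM}. Our dimension bounds rely on the sign rank estimate of Alon, Frankl, and R\"odl \cite{AFR}. Our shellable balls are in the spirit of the knots with few edges studied by Hachimori and Ziegler \cite{HZ}.

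The paper is organized as follows. Section \ref{sec:prelim} fixes notation and proves two lemmas. In Section \ref{sec:arr} we encode hyperplane arrangements by $2$-dimensional complexes and deduce hardness and evasiveness; the encoding is verified in Section \ref{sec:proof}. Section \ref{sec:alg} gives an algebraic criterion for convex union representability and completes the complexity result. Section \ref{sec:dim} contains the dimension bounds. Sections \ref{sec:dual} and \ref{sec:balls} treat Alexander duals and balls. Section \ref{sec:end} gives an application to codes and some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
Our notation follows \cite{JN}. We write $\link_\Delta(\sigma)$ for the link of $\sigma$, and $\Delta\setminus\sigma$ for the complex of faces that do not contain $\sigma$. Joins are denoted by $\ast$ and the suspension by $\Sigma\Delta$. A face is \emph{free} if it is properly contained in exactly one facet. The \emph{Alexander dual} of a complex $\Delta$ on a ground set $V$ is $\Delta^*=\{\sigma\subseteq V\mid V\setminus\sigma\notin\Delta\}$.

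Homology is reduced and has integer coefficients, and the void complex counts as acyclic. For a set $\rho$ of vertices, $\partial\rho$ is the boundary of the simplex on $\rho$, viewed as a complex or as a cycle. A complex is \emph{non-evasive} if it is a single vertex, or if it has a vertex whose link and deletion are both non-evasive. Non-evasive complexes are contractible. For further background, including the nerve theorem, see \cite{Bjorner,Ziegler}.

\subsection{Nerves and representations}
From now on, a \emph{representation} of $\Delta$ means a family $\{U_v\}$ of convex open sets with nerve $\Delta$ and convex union. We put $U_\sigma=\bigcap_{v\in\sigma}U_v$, and use the same convention for other families of sets. For a convex set $X$, we let $\Delta_X$ be the nerve of $\{U_v\cap X\}$. The least $d$ for which $\Delta$ has a representation in $\R^d$ is denoted $\cudim\Delta$. We use four facts from \cite{JN}.
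\begin{itemize}
\item[(F1)] $\Delta$ collapses onto $\Delta_X$, and $\Delta_X$ is acyclic \cite[Corollary 3.2]{JN}.
\item[(F2)] $\Delta$ has a representation in $\R^d$ if and only if it is the nerve of closed convex sets in $\R^d$ with convex union. In that case there is a representation in $\R^d$ whose closures are polytopes with nerve $\Delta$ \cite[Proposition 4.2]{JN}.
\item[(F3)] $\Delta$ has a representation in $\R^d$ if and only if $\Sigma\Delta$ has one in $\R^{d+1}$ \cite[Corollary 5.2 and Proposition 8.4]{JN}.
\item[(F4)] If $\Delta$ has a representation and its free faces all lie in $m$ facets, then $\cudim\Delta\le m-1$ \cite[Theorem 7.1]{JN}.
\end{itemize}

The next lemma is a relative of the Knaster--Kuratowski--Mazurkiewicz theorem. It is our tool for forcing a convex set to meet a prescribed $U_\sigma$.

\begin{lemma}\label{lem:link}
Let $\{U_v\}$ be a representation of $\Delta$, and let $\alpha$ and $\rho$ be disjoint sets of vertices with $|\rho|\ge2$. Suppose that a convex set $X$ meets $U_{(\alpha\cup\rho)\setminus\{v\}}$ for every $v\in\alpha\cup\rho$. Then $\partial\rho$ is a boundary in $\link_{\Delta_X}(\alpha)$. In particular, if $|\rho|=2$, then the two vertices of $\rho$ are joined by a path in this link.
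\end{lemma}
\begin{proof}
The acyclic complex $\Delta_X$ contains $\partial(\alpha\cup\rho)$, so this cycle equals $\partial c$ for some chain $c$ of $\Delta_X$. Write $c=\alpha\ast c'+c''$, where no simplex of $c''$ contains $\alpha$. Comparing the terms of $\partial c$ and $\partial(\alpha\cup\rho)$ that contain $\alpha$ gives $\partial c'=\pm\partial\rho$.
\end{proof}

We also need a standard form of the separation theorem.

\begin{lemma}\label{lem:sep}
If $A_1,\dots,A_m\subseteq\R^d$ are compact convex sets with empty intersection, then there are affine functions $g_1,\dots,g_m$ such that $g_i>0$ on $A_i$ and $g_1+\dots+g_m$ is a negative constant.
\end{lemma}
\begin{proof}
If some $A_i$ is empty, constants will do. Otherwise, separate $A_1\times\dots\times A_m$ from the diagonal subspace. This gives linear functions $\ell_i$ with $\sum\ell_i=0$ and $\delta:=\sum\min_{A_i}\ell_i>0$. Take $g_i=\ell_i-\min_{A_i}\ell_i+\delta/(2m)$.
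\end{proof}

\subsection{Stretchability and sign rank}
The class $\ER$ consists of the problems that reduce in polynomial time to deciding existential sentences over the reals. A \emph{simple pseudoline arrangement} consists of the graphs of $N$ continuous functions $\R\to\R$ such that any two meet exactly once and cross there, and no three share a point. We number them from top to bottom at the far left. The \emph{type} of the arrangement records whether each crossing lies above or below each other pseudoline; equivalently, it records the order of the crossings along each pseudoline. The arrangement is \emph{stretchable} if some arrangement of lines has the same type. By results of Mn\"ev \cite{Mnev} and Shor \cite{Shor}, deciding this is $\ER$-complete; see \cite[Section 4]{Matousek}.

The \emph{sign rank} of a matrix $M$ with entries in $\{+,-\}$ is the least rank of a real matrix with sign pattern $M$. By \cite{AFR}, there is a constant $\kappa>0$ such that for every $N$ some $N\times N$ matrix has sign rank at least $\kappa N$.

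\section{Complexes that encode arrangements}\label{sec:arr}

In this section we attach a $2$-dimensional complex to an abstract arrangement in which every two hyperplanes cross. The hyperplanes are considered inside a convex set, as in Lawrence's work on lopsided sets \cite{Lawrence}.

\begin{definition}
A \emph{crossing pattern} on a finite set $E$ with $|E|\ge2$ assigns a sign $\chi(ef,g)\in\{+,-\}$ to every unordered pair $\{e,f\}\subseteq E$ and every $g\in E\setminus\{e,f\}$. A \emph{realization} of $\chi$ in $\R^d$ consists of a convex open set $C\subseteq\R^d$ and affine functions $h_e$, $e\in E$, such that for all $e\ne f$:
\begin{itemize}
\item[(i)] the linear parts of $h_e$ and $h_f$ are linearly independent;
\item[(ii)] the set $L_{ef}=\{x\in C\mid h_e(x)=h_f(x)=0\}$ is nonempty, and each $h_g$ with $g\ne e,f$ has sign $\chi(ef,g)$ everywhere on $L_{ef}$.
\end{itemize}
\end{definition}

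Let $Y_{ef}\in\{+,0,-\}^E$ be the vector that is zero at $e$ and $f$ and equals $\chi(ef,g)$ at every other $g$. Introduce two symbols $e^+,e^-$ for each $e\in E$, and call them \emph{walls}. For signs $s,t$, a \emph{cell at the corner} $(e^s,f^t)$ is a vector $Z$ that agrees with $Y_{ef}$ outside $\{e,f\}$ and has $Z_e\in\{0,s\}$ and $Z_f\in\{0,t\}$. Let $\Delta(\chi)$ be the complex with facets
\[
\{Z,e^s,f^t\},\qquad e\neq f,\quad s,t\in\{+,-\},\quad Z\text{ a cell at the corner }(e^s,f^t).
\]
It has $O(|E|^2)$ vertices. Informally, each hyperplane is replaced by two parallel thick walls, and the cells are the regions left between the walls.

\begin{theorem}\label{thm:encode}
For every crossing pattern $\chi$ and every $d$, the complex $\Delta(\chi)$ is $d$-convex union representable if and only if $\chi$ has a realization in $\R^d$.
\end{theorem}

We postpone the proof to Section \ref{sec:proof} and first draw two consequences.

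\begin{corollary}\label{cor:hard}
From a simple pseudoline arrangement one can compute in polynomial time a $2$-dimensional complex that is $2$-convex union representable if the arrangement is stretchable, and is not convex union representable otherwise.
\end{corollary}
\begin{proof}
Let the pseudolines be $1,\dots,N$, and let $E=[N]\cup\{x,y\}$. For distinct $e,f,g\in[N]$, put $\chi(ef,g)=+$ exactly when the crossing of $e$ and $f$ lies above $g$. Put $\chi(xe,f)=+$ exactly when $e<f$, and $\chi(ye,f)=+$ exactly when $e>f$. All remaining values are $+$. We claim that $\Delta(\chi)$ has the required property.

Suppose the arrangement is realized by lines. Add two steep lines $x$ and $y$ that pass to the left and to the right of all crossings and meet far above them. Orient these two lines toward the crossings. This realizes $\chi$ in $\R^2$.

Conversely, suppose $\chi$ is realized in some $\R^d$. Choose $o\in L_{xy}$, $a\in L_{xN}$, and $b\in L_{y1}$. The values of $h_x$ and $h_y$ at these points show that $T=\conv\{o,a,b\}$ is a triangle. For $e\in[N]$ we have $h_e(o)>0$, $h_e(a)\le0$, and $h_e(b)\le 0$. Hence $h_e$ vanishes on $T$ along a segment with endpoints $a_e\in(o,a]$ and $b_e\in(o,b]$. Here $a_e\in L_{xe}$ and $b_e\in L_{ye}$, so for $e<f$ we have $h_f(a_e)>0>h_f(b_e)$. Thus segments $e$ and $f$ cross at a point of $L_{ef}$, and this point is on the same side of segment $g$ as $o$ exactly when $\chi(ef,g)=+$.

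Apply a projective transformation that sends $o$ to infinity and $T\setminus\{o\}$ to an upward vertical half-strip, with $a$ on its left side. The segments now span lines whose type is that of the given arrangement. Theorem \ref{thm:encode} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:evasive}
There is a $2$-dimensional, $2$-convex union representable complex that is evasive.
\end{corollary}
\begin{proof}
Let $\chi$ be the pattern of the five lines spanned by the diagonals of a regular pentagon. By Theorem \ref{thm:encode}, $\Delta(\chi)$ has a representation in the plane. Let $S$ consist of the walls, the cells $Y_{ef}$, and the sign vectors of the bounded edges of the arrangement. We claim that the link of every vertex of $S$ contains a cycle with all its vertices in $S$.

The link of $Y_{ef}$ is the cycle $e^+,f^+,e^-,f^-$. If $Z$ is a bounded edge on $f$ that ends at the lines $e$ and $g$, then its link contains the cycle $e^{Z_e},f^+,g^{Z_g},f^-$. Finally, each line $e$ has crossings on both sides. So for each sign $s$, some bounded edge $Z$ on some line $f$ leaves $e$ on side $s$. The link of $e^s$ then contains the cycle $Z,f^+,Y_{ef},f^-$.

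A non-evasive complex can be reduced to one vertex by deleting vertices whose current links are contractible. But when the first vertex of $S$ is deleted, its link is a graph containing a cycle.
\end{proof}

\section{Proof of Theorem \ref{thm:encode}}\label{sec:proof}

We will use three features of $\Delta=\Delta(\chi)$ that are immediate from its definition. No two cells are adjacent. The walls $e^s$ and $f^t$ are adjacent if and only if $e\neq f$. The only neighbors of $Y_{ef}$ are $e^\pm$ and $f^\pm$. We need one more.

\begin{lemma}\label{lem:cut}
Let $e,f,g$ be distinct, let $r=\chi(ef,g)$, and let $s,t$ be signs. Every path from $f^t$ to $g^{-r}$ in $\link_\Delta(e^s)$ passes through $g^r$.
\end{lemma}
\begin{proof}
Color a cell $Z$ red if $Z_g=r$, and color the walls $u^\pm$ red if $u\ne e,g$ and $\chi(eu,g)=r$. Color all other vertices blue. Each edge of the link joins a cell $Z$ to a wall $u^{\pm}$. If $u\ne g$, then $Z_g=\chi(eu,g)$, so both ends have the same color. If the wall is $g^{-r}$, then $Z_g\in\{0,-r\}$, so both ends are blue. Since $f^t$ is red and $g^{-r}$ is blue, the lemma follows.
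\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:encode}]
Let $\{U_v\}$ be a representation of $\Delta$ in $\R^d$ with union $C$. For each $g$ choose an affine function $h_g$ that is positive on $U_{g^+}$ and negative on $U_{g^-}$. We show that these form a realization.

Let $e,f,g,r,s,t$ be as in Lemma \ref{lem:cut}. We claim that $rh_g>0$ on $U_{e^s}\cap U_{f^t}$. If not, the halfspace $X=\{rh_g\le0\}$ meets this set. As $X$ contains $U_{g^{-r}}$, it also meets $U_{e^s}\cap U_{g^{-r}}$ and $U_{f^t}\cap U_{g^{-r}}$. By Lemma \ref{lem:link}, $f^t$ and $g^{-r}$ are joined by a path in $\link_{\Delta_X}(e^s)$. But $X$ misses $U_{g^r}$, contradicting Lemma \ref{lem:cut}.

Fix $e\neq f$, and for each of the four pairs $(s,t)$ choose a point of $U_{Y_{ef}}\cap U_{e^s}\cap U_{f^t}$. The map $(h_e,h_f)$ sends these points to the four open quadrants. This gives condition (i), and shows that their convex hull contains a point $p\in L_{ef}$. Then $p\in U_{Y_{ef}}$, and by the claim each $h_g$ has sign $\chi(ef,g)$ at $p$.

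The connected set $L_{ef}$ is covered by the open sets $U_v$, and it misses the sets of all neighbors of $Y_{ef}$. Therefore $L_{ef}\subseteq U_{Y_{ef}}$. Similarly $L_{eg}\subseteq U_{Y_{eg}}$, so $L_{ef}$ and $L_{eg}$ are disjoint. Thus $h_g$ has no zero on $L_{ef}$, and condition (ii) holds.

For the converse, take a realization in $\R^d$, and a polytope $P\subseteq C$ whose interior meets every $L_{ef}$. By compactness, after multiplying all $h_e$ by a large constant we may assume the following for all distinct $e,f,g$:
\begin{enumerate}
\item if $x\in P$ and $|h_e(x)|,|h_f(x)|\le2$, then $\chi(ef,g)\,h_g(x)>2$;
\item the image of $P$ under $(h_e,h_f)$ contains $[-2,2]^2$.
\end{enumerate}
Let $I_-=(-\infty,-2]$, $I_0=[-1,1]$, and $I_+=[2,\infty)$. For every wall $e^s$ and every $Z\in\{+,0,-\}^E$ put
\[
A_{e^s}=\{x\in P\mid 1\le sh_e(x)\le2\},\qquad A_Z=\{x\in P\mid h_e(x)\in I_{Z_e}\text{ for all }e\}.
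\]
These closed convex sets cover $P$, and the sets $A_Z$ are pairwise disjoint. By (2), every facet of $\Delta$ is a face of their nerve. By (1), no point lies in three walls, and if $A_Z$ meets $A_{e^s}\cap A_{f^t}$, then $Z$ is a cell at the corner $(e^s,f^t)$.

It remains to check that every vertex $Z$ and every edge $\{Z,e^s\}$ of the nerve lies in such a triangle. If a point of $A_Z$ lies in no wall, move it along a segment toward a wall. The first point reached in any wall is still in $A_Z$. If a point of $A_Z\cap A_{e^s}$ lies in no other wall, use (2) to move it toward another wall with $h_e$ held constant. The first point reached in a second wall is still in $A_Z\cap A_{e^s}$. So the nerve is $\Delta$, and (F2) applies.
\end{proof}

\section{An algebraic criterion}\label{sec:alg}

To place the recognition problem in $\ER$, we must bound the complexity of the sets and certify that they cover a convex set. Listing all regions of an arrangement in high dimension would take exponential time. The following criterion avoids this.

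Let $\Delta$ be a complex with at least one vertex. Let $\mathcal F$ be its set of facets, and let $\mathcal M$ be the set of minimal nonfaces among subsets of its vertex set. Let $T\subseteq\R^{\mathcal F}$ be the standard simplex, with vertices $e_F$. Given linear functions $g_{\sigma,v}$ on $\R^{\mathcal F}$ for $v\in\sigma\in\mathcal M$, put
\[
P_v=\{x\in T\mid g_{\sigma,v}(x)\ge0\text{ for all }\sigma\ni v\},\qquad
O_v=\{x\in T\mid g_{\sigma,v}(x)>0\text{ for all }\sigma\ni v\}.
\]
A \emph{test polytope} over a face $\tau\in\Delta$ is obtained by choosing $\sigma_v\in\mathcal M$ with $v\in\sigma_v$ for each $v\in\tau$, and forming
\[
\{x\in T\mid x\in P_v\text{ and }g_{\sigma_v,v}(x)=0\text{ for all }v\in\tau\}.
\]

\begin{proposition}\label{prop:criterion}
The complex $\Delta$ is convex union representable if and only if the functions $g_{\sigma,v}$ can be chosen so that
\begin{itemize}
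\item[(i)] $\sum_{v\in\sigma}g_{\sigma,v}(e_F)<0$ for all $\sigma\in\mathcal M$ and $F\in\mathcal F$;
\item[(ii)] $g_{\sigma,v}(e_F)>0$ whenever $v\in\sigma\cap F$;
\item[(iii)] every test polytope is empty or meets some $O_w$.
\end{itemize}
\end{proposition}
\begin{proof}
Take a representation $\{U_v\}$ whose closures are polytopes with nerve $\Delta$. Let $\pi$ be an affine map on $T$ with $\pi(e_F)\in U_F$ for all $F$. For each $\sigma\in\mathcal M$, apply Lemma \ref{lem:sep} to the closures of the $U_v$, $v\in\sigma$, and compose the resulting functions with $\pi$. Then (i) and (ii) hold. The union of the $U_v$ is convex, so the sets $O_v\supseteq\pi^{-1}(U_v)$ cover $T$. This gives (iii).

Conversely, (i) and (ii) imply that $\{P_v\}$ has nerve $\Delta$. We show by downward induction on $|\tau|$ that every test polytope $Q$ over $\tau$ lies in $O=\bigcup O_w$. Suppose not. By (iii), $Q\cap O$ is a nonempty proper open subset of the connected set $Q$. Hence some $x\in Q\setminus O$ lies in the closure of $Q\cap O_w$ for some $w$. We have $w\notin\tau$, since $Q$ misses $O_v$ for $v\in\tau$. Moreover $x\in P_w\setminus O_w$. So $\tau\cup\{w\}$ is a face, and $x$ lies in a test polytope over it. This contradicts the inductive hypothesis.

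The test polytope over the empty face is $T$. Thus the $P_v$ cover $T$, and (F2) applies.
\end{proof}

\begin{theorem}\label{thm:complete}
For every fixed $k\ge2$, it is $\ER$-complete to decide whether a $k$-dimensional simplicial complex is convex union representable. With no bound on $k$, the problem is decidable.
\end{theorem}
\begin{proof}
By Farkas' lemma, the emptiness of a test polytope is equivalent to the existence of multipliers satisfying an explicit polynomial system. Meeting $O_w$ is also an existential condition. So Proposition \ref{prop:criterion} expresses convex union representability as an existential sentence over the reals, which proves decidability.

For fixed $k$, faces have at most $k+1$ elements and minimal nonfaces at most $k+2$. There are then polynomially many variables and test polytopes, so the problem is in $\ER$. Hardness for $k=2$ is Corollary \ref{cor:hard}. For larger $k$, suspend $k-2$ times and use (F3).
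\end{proof}

\section{Complexes that require high dimension}\label{sec:dim}

We now show that a nerve can force an arbitrary sign matrix to appear in each of its representations.

\begin{theorem}\label{thm:sign}
Let $M$ be an $N\times N$ sign matrix of sign rank $m$.
\begin{itemize}
\item[(i)] There is a $2$-dimensional convex union representable complex $\Delta$ with $4N+2$ vertices and $\cudim\Delta\ge m-1$.
\item[(ii)] If $N=\binom rs$ with $r\ge s\ge1$, there is a convex union representable complex $\Delta$ of dimension at most $7s+3$, with at most $3r+2s+5$ vertices and $\cudim\Delta\ge m-1$.
\end{itemize}
\end{theorem}

Let $D(n,k)$ be the largest value of $\cudim\Delta$ over convex union representable complexes with at most $n$ vertices and dimension at most $k$.

\begin{corollary}\label{cor:growth}
For each fixed $k\ge2$ there is $c_k>0$ such that, for large $n$,
\[
c_k\,n^{\max\{1,\lfloor (k-3)/7\rfloor\}}\le D(n,k)\le n^{k+1}.
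\]
Moreover, $2^{n/4-O(\log n)}\le D(n,n)\le 2^n$.
\end{corollary}
\begin{proof}
The upper bounds follow from (F4). For the lower bounds, apply Theorem \ref{thm:sign} to matrices of sign rank at least $\kappa N$. Use part (i), or part (ii) with $s=\lfloor(k-3)/7\rfloor$. For $D(n,n)$, use part (ii) with $r=2s$.
\end{proof}

\begin{corollary}\label{cor:gap}
For every sufficiently large $d$, some complex is $d$-representable and $(d+1)$-convex union representable, but not $d$-convex union representable.
\end{corollary}
\begin{proof}
Fix a $2$-dimensional convex union representable complex $\Delta$ with $D=\cudim\Delta\ge6$. It is $5$-representable. Its $j$-fold suspension is therefore $(5+j)$-representable, and has $\cudim$ equal to $D+j$ by (F3). This settles $d=D+j-1$ for all $j\ge0$.
\end{proof}

To prove Theorem \ref{thm:sign} we will only cover some faces of a simplex. The next lemma covers the rest with one additional set.

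\begin{lemma}\label{lem:complete}
Let $C$ be a simplex with proper faces $\Phi_1,\dots,\Phi_m$. Let $\{A_v\}_{v\in V\sqcup W}$ be compact convex subsets of $C$, and suppose that those with $v\in V$ cover $\Phi_1\cup\dots\cup\Phi_m$. Then there is a convex union representable complex $\Delta$ on $V\sqcup W\sqcup\{z\}$ such that
\begin{itemize}
\item[(i)] $\Delta\setminus z$ is the nerve of $\{A_v\}$;
\item[(ii)] if $\emptyset\ne\alpha\subseteq W$ and $A_\alpha\subseteq\Phi_j$ for some $j$, then $\alpha\cup\{z\}\notin\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
For $v\in V$, replace $A_v$ by its closed $\eta$-neighborhood in $C$. For small $\eta>0$ this does not change the nerve. Let $\lambda_j(x)$ be the total barycentric weight of $x$ on the vertices outside $\Phi_j$. Choose $\delta>0$ so that $\lambda_j(x)<\delta$ implies that $x$ is within $\eta$ of $\Phi_j$. Add the set $A_z=\{x\in C\mid\lambda_j(x)\ge\delta\text{ for all }j\}$. The sets now cover $C$, and $A_z$ misses every $\Phi_j$. Their nerve is convex union representable by (F2).
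\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}(i)]
Let $V$ consist of a vertex $a$ and vertices $g^+,g^0,g^-$ for $g\in[N]$. For each $j\in[N]$, let $P_j$ be the path on $V$ that starts at $a$ and then, for $g=1,\dots,N$ in turn, visits
\[
g^{M(j,g)},\quad g^0,\quad g^{-M(j,g)}.
\]
Take a simplex with $N$ disjoint edges $\Phi_1,\dots,\Phi_N$ and $2N$ further vertices, labeled by the pairs $\{a,g^+\}$ and $\{a,g^-\}$. Divide $\Phi_j$ into closed intervals labeled in the order of $P_j$. For $v\in V$, let $A_v$ be the convex hull of the intervals and vertices whose label includes $v$. The nerve of these sets is the graph formed by the paths $P_j$ and the edges $\{a,g^\pm\}$.

Let $W=\{e_1,\dots,e_N\}$ and $A_{e_j}=\Phi_j$. Lemma \ref{lem:complete} gives a $2$-dimensional complex $\Delta$ with $4N+2$ vertices, in which $\link_\Delta(e_j)=P_j$ and $\{g^+,g^-\}$ is a nonface.

Consider any representation $\{U_v\}$ of $\Delta$ in $\R^d$. Choose $x_j\in U_{e_j}\cap U_a$, and affine functions $h_g$ that are positive on $U_{g^+}$ and negative on $U_{g^-}$. Let $\eps=M(j,g)$, and suppose that $\eps h_g(x_j)\le0$. Then $X=\{\eps h_g\le0\}$ meets all three pairwise intersections of $U_{e_j}$, $U_a$, and $U_{g^{-\eps}}$. By Lemma \ref{lem:link}, $\Delta_X$ contains the subpath of $P_j$ from $a$ to $g^{-\eps}$. This subpath contains $g^\eps$, whereas $X$ misses $U_{g^\eps}$, a contradiction. Hence the matrix $(h_g(x_j))$ has sign pattern $M$. Its rank is at most $d+1$.
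\end{proof}

In part (ii), rows and columns are indexed by faces instead of vertices, and the paths are replaced by a ball that contains many faces.

\begin{proof}[Proof of Theorem \ref{thm:sign}(ii)]
Index the rows and columns of $M$ by the $s$-element subsets $\alpha,\beta$ of $[r]$.

\emph{A neighborly ball.} Let $S$ be the boundary complex of a cyclic $2s$-polytope with vertex set $R\sqcup[r]$, where $R$ is a facet. Every $s$-subset of $[r]$ is a face of $S$. In suitable coordinates the polar polytope $Q$ lies in the orthant $\R^R_{\ge0}$, has a vertex at the origin, and has its facet $i\in R$ on the hyperplane $y_i=0$. For $t\in[r]$, let $N_t$ be the cone from the origin over facet $t$ of $Q$. These closed convex cones cover the orthant. For $y\ne0$ in the orthant,
\[
G(y)=\{i\in R\mid y_i=0\}\cup\{t\in[r]\mid y\in N_t\}
\]
lists the facets containing the point where the ray through $y$ leaves $Q$. So $G(y)\in S\setminus R$. For two new vertices $a$ and $b$, let
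\[
B=(a\ast S)\cup\big(b\ast(S\setminus R)\big).
\]
This is $\Sigma S$ with one facet removed. It is thus a ball with boundary $\partial(R\cup\{b\})$.

\emph{The sets.} Let $W=[r]\sqcup R\sqcup\{e^+,e^-\}$, and let $V$ consist of $a$, $b$, and vertices $t^+,t^-$ for $t\in[r]$. For $\theta\subseteq[r]$ and a sign $\eps$, write $\theta^\eps=\{t^\eps\mid t\in\theta\}\subseteq V$. Write $\rho_\alpha^\eps=\alpha\cup\{e^\eps\}\cup R\subseteq W$. Take a simpl$C$ with the following labeled vertices:
\begin{itemize}
\item for each $\alpha$, a vertex $p_\alpha$ with label $\alpha\cup\{e^+,e^-\}\cup R$;
\item for each $\alpha,\beta$, with $\eps=M(\alpha,\beta)$, and each $v\in\rho^\eps_\alpha$, a vertex $q_{\alpha,\beta,v}$ with label $(\rho_\alpha^\eps\setminus\{v\})\cup\beta^{-\eps}$.
\end{itemize}
For $w\in W$, let $A_w$ be the face of $C$ spanned by the vertices whose label contains $w$. Then $\Phi^\eps_\alpha:=A_{\alpha\cup\{e^\eps\}}$ is spanned by $p_\alpha$ and the vertices $q_{\alpha,\beta,i}$ with $M(\alpha,\beta)=\eps$ and $i\in R$.

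For $x\in\Phi_\alpha^\eps$ and $i\in R$, let $y_i(x)$ be the total weight of $x$ on the vertices $q_{\alpha,\beta,i}$, and let $|y|=\sum y_i$. On this face, $A_i$ is given by $y_i=0$. Put
\[
\Lambda^\eps_{\alpha,t}=\{x\in\Phi^\eps_\alpha\mid y(x)\in N_t,\ \tfrac13\le|y(x)|\le\tfrac23\}.
\]
Let $A_{t^\eps}$ be the convex hull of all the sets $\Lambda^\eps_{\alpha,t}$ and all vertices whose label contains $t^\eps$. Let $A_a$ and $A_b$ consist of the points of $C$ whose total weight on the vertices $p_\alpha$ is at least $\frac23$ and at most $\frac13$, respectively. The sets $A_v$, $v\in V$, cover every $\Phi_\alpha^\eps$. Let $\Delta$ be the complex that Lemma \ref{lem:complete} produces for these faces. It has at most $3r+2s+5$ vertices.

Fix $\eps$. The faces $\Phi^\eps_\alpha$ are pairwise disjoint, and none has a vertex whose label contains some $t^\eps$. Uniqueness of barycentric coordinates therefore gives, for $\theta\ne\emptyset$,
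\begin{equation}\label{eq:join}
A_{\theta^\eps}=\conv\Big(\bigcup_\alpha\bigcap_{t\in\theta}\Lambda^\eps_{\alpha,t}\ \cup\ \{\text{vertices whose label contains }\theta^\eps\}\Big).
\end{equation}
So a face of $\Delta$ has at most $2s$ vertices $t^\eps$ of each sign. It also has at most $3s+2$ vertices in $W$, and at most two among $a,b,z$. Hence $\dim\Delta\le7s+3$.

\emph{Claim 1: $\beta^+\cup\beta^-\notin\Delta$ for every $\beta$.} Define an affine function $h$ on $C$ by
\[
h(p_\alpha)=3M(\alpha,\beta),\qquad h(q_{\alpha,\beta,v})=-M(\alpha,\beta),\qquad h(q_{\alpha,\beta',v})=7M(\alpha,\beta')\quad(\beta'\neq\beta),
\]
where signs are read as $\pm1$. We check that $\eps h>0$ on $A_{\beta^\eps}$, using \eqref{eq:join}. The vertices whose label contains $\beta^\eps$ are the $q_{\alpha,\beta,v}$ with $M(\alpha,\beta)=-\eps$, and $\eps h=1$ there. On $\Lambda^\eps_{\alpha,t}$ we have $\eps h\ge3\cdot\frac13-\frac23>0$ if $M(\alpha,\beta)=\eps$. Otherwise no $q_{\alpha,\beta,v}$ lies in $\Phi^\eps_\alpha$, and $\eps h\ge-3\cdot\frac23+7\cdot\frac13>0$. Thus $A_{\beta^+}$ and $A_{\beta^-}$ are disjoint.

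\emph{Claim 2: there is a simplicial map $\link_\Delta(\alpha\cup\{e^\eps\})\to B$ that fixes $R\cup\{a,b\}$ and is given on the other vertices by}
\[
t^\eps\mapsto t,\qquad t^{-\eps}\mapsto b,\qquad e^{-\eps}\mapsto a.
\]
By Lemma \ref{lem:complete}, the link is the nerve of the traces on $\Phi=\Phi^\eps_\alpha$ of the remaining sets $A_v$, $v\in V\cup W$. Since $\Phi$ is a face of $C$, these traces are easy to list. The set $A_w$ misses $\Phi$ for $w\in[r]\setminus\alpha$. The trace of $A_{e^{-\eps}}$ is $\{p_\alpha\}$, that of $A_{t^\eps}$ is $\Lambda^\eps_{\alpha,t}$, and that of $A_{t^{-\eps}}$ lies in $\{|y|=1\}$. So the vertices whose sets contain $p_\alpha$ map onto $R\cup\{a\}$. For any other $x\in\Phi$, they map into $G(y(x))\cup\{a\}$ or into $G(y(x))\cup\{b\}$. All of these are faces of $B$.

\emph{The forced signs.} Let $\{U_v\}$ be any representation of $\Delta$ in $\R^d$. For each $\alpha$, the label of $p_\alpha$ is a face; choose a point $x_\alpha$ in the corresponding intersection. By Claim 1, there are affine functions $h_\beta$ that are positive on $U_{\beta^+}$ and negative on $U_{\beta^-}$.

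Let $\eps=M(\alpha,\beta)$, and suppose that $\eps h_\beta(x_\alpha)\le0$. The halfspace $X=\{\eps h_\beta\le0\}$ then meets $U_{\rho^\eps_\alpha}$ and contains $U_{\beta^{-\eps}}$. For $v\in\rho_\alpha^\eps$, the vertex $q_{\alpha,\beta,v}$ shows that $(\rho^\eps_\alpha\setminus\{v\})\cup\{b\}\cup\beta^{-\eps}$ is a face of $\Delta$. So $X$ meets $U_{(\rho^\eps_\alpha\setminus\{v\})\cup\{b\}}$. By Lemma \ref{lem:link}, $\partial(R\cup\{b\})$ bounds a chain in $\link_{\Delta_X}(\alpha\cup\{e^\eps\})$.

The map of Claim 2 sends this chain to a chain of $B$ whose boundary is $\partial B$. Such a chain uses every facet of $B$, including one that contains $\beta$. The only preimage of $t\in[r]$ is $t^\eps$, so $\beta^\eps\in\Delta_X$. This is impossible, since $X$ misses $U_{\beta^\eps}$. Hence the matrix $(h_\beta(x_\alpha))$, which has rank at most $d+1$, has sign pattern $M$.
\end{proof}

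\section{Alexander duality}\label{sec:dual}

The Alexander dual of a convex union representable complex is collapsible \cite[Theorem 6.3]{JN}. To show that it need not be convex union representable, we use the following necessary condition. Its proof extends the hyperplane argument of \cite[Theorem 5.1]{JN} to nonfaces of any size.

\begin{lemma}\label{lem:sandwich}
Let $\Delta$ have vertex set $V\sqcup W$, where $V$ and $W$ are nonempty and $V\in\Delta$. If $\Delta^*$ is convex union representable, then there is an acyclic complex $L$ on $V$ such that, for $\sigma\subseteq V$,
\[
\sigma\cup W\in\Delta\ \Longrightarrow\ \sigma\in L\ \Longrightarrow\ \sigma\cup\{w\}\in\Delta\text{ for some }w\in W.
\]
\end{lemma}
\begin{proof}
Take a representation $\{U_v\}$ of $\Gamma=\Delta^*$ as in (F2). Since $W\notin\Gamma$, Lemma \ref{lem:sep} gives affine functions $g_w$, $w\in W$, that are positive on $U_w$ and have negative sum. Let $X$ be the set where all $g_w$ are nonpositive. Then $\Gamma_X$ is an acyclic complex on $V$.

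We claim that $\Gamma_X$ contains every $F\subseteq V$ such that $F\cup(W\setminus\{w\})\in\Gamma$ for all $w\in W$. Choose $p_w\in U_{F\cup(W\setminus\{w\})}$. It suffices to show that the convex hull of these points meets $X$. Otherwise, by separation, there are $\mu_u\ge0$ such that $\sum_{u\in W}\mu_ug_u$ is positive at every $p_w$. Choose $w$ with $\mu_w$ largest. Since $g_u(p_w)>0$ for $u\ne w$, we get
\[
\sum_u\mu_ug_u(p_w)\le\mu_w\sum_ug_u(p_w)\le0,
\]
a contradiction.

Let $L$ be the Alexander dual of $\Gamma_X$ on the ground set $V$. It is acyclic by combinatorial Alexander duality \cite{BT}. The first implication restates $\Gamma_X\subseteq\Gamma$, and the second restates the claim with $F=V\setminus\sigma$.
\end{proof}

\begin{theorem}\label{thm:dual}
There is a $3$-convex union representable complex whose Alexander dual is not convex union representable.
\end{theorem}
\begin{proof}
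Triangulate a disc using five nested triangles, so that edges only join vertices on the same or consecutive triangles. Let $1,2,3$ be the vertices of the outermost triangle, which is the boundary. Choose a path $u_1u_2u_3u_4$ with one vertex on each inner triangle, in order. Identifying $u_1$ with $u_4$ gives a simplicial complex $D$. In $D$, the only $2$-chain with boundary $\partial\{1,2,3\}$ uses every triangle, and the cycle $u_1u_2u_3$ is not a boundary.

Let $S$ be the set of unit vectors in $\R^3_{\ge0}$. Identify the disc with $S$ so that the side $x_i=0$ lies in the open star of vertex $i$. The open stars, with those of $u_1$ and $u_4$ united, form an open cover $\{N_v\}$ of $S$ with nerve $D$. For $i=1,2,3$ add the set $N_{i'}=\{x\in S\mid x_i<\delta\}$, with $\delta>0$ so small that $N_{i'}\subseteq N_i$. Let $K$ be the nerve of the enlarged cover and $V$ its vertex set.

No acyclic subcomplex $L\subseteq K$ contains $\partial\{1',2',3'\}$. Indeed, $i'\mapsto i$ defines a simplicial map $K\to D$, and the image of $L$ would contain every triangle of $D$. Each $u_j$ has only one preimage, so $L$ would contain the cycle $u_1u_2u_3$. This cycle is not a boundary in $L$, because its image is not a boundary in $D$.

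We now build $\Delta$. For $t\in\R^3_{\ge0}$, put $\varphi_{i'}(t)=t_i/\delta$, and for the other $v\in V$ put
\[
\varphi_v(t)=\max\{\langle x,t\rangle\mid x\in S\setminus N_v\}.
\]
Each $\varphi_v$ is convex, positively homogeneous, and nondecreasing in each coordinate. For $t\ne0$, we have $\varphi_v(t)<\|t\|$ if and only if $t/\|t\|\in N_v$. By compactness there is $\eta>0$ with $(1+2\eta)\min_v\varphi_v(t)\le\|t\|$ for all $t$. Again by compactness, there are finitely many points $x_w\in(1+\eta)S$, $w\in W$, such that each point of $(1+2\eta)S$ is coordinatewise at least one of them. In the tetrahedron
\[
T=\{(t,s)\in\R^3_{\ge0}\times\R_{\ge0}\mid t_1+t_2+t_3+s=1\},
\]
consider the closed convex sets
\[
A_v=\{(t,s)\mid\varphi_v(t)\le s\}\quad(v\in V),\qquad A_w=\{(t,s)\mid t\ge sx_w\}\quad(w\in W).
\]
A point in no $A_v$ has $\|t\|>(1+2\eta)s$, and so lies in some $A_w$. By (F2), the nerve $\Delta$ of these sets is $3$-convex union representable.

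The vertex $(0,1)$ of $T$ shows that $V\in\Delta$. The other three vertices of $T$ show that $\{i',j'\}\cup W\in\Delta$ for all $i\neq j$. Now let $\sigma\subseteq V$ and $(t,s)\in A_\sigma\cap A_w$. If $s>0$, then $\varphi_v(x_w)\le\varphi_v(t/s)\le1<\|x_w\|$ for all $v\in\sigma$. If $s=0$, then $\varphi_v(t)=0<\|t\|$ for all $v\in\sigma$. In both cases the sets $N_v$, $v\in\sigma$, have a common point, so $\sigma\in K$.

If $\Delta^*$ were convex union representable, Lemma \ref{lem:sandwich} would give an acyclic complex $L$ with $\partial\{1',2',3'\}\subseteq L\subseteq K$. We have seen that there is none.
\end{proof}

\section{Shellable balls}\label{sec:balls}

Simplicial balls of dimension at most two are convex union representable \cite[Corollaries 8.7 and 8.11]{JN}. In dimension three, linking numbers give an obstruction that shellability does not detect. We denote them by $\lk$.

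\begin{theorem}\label{thm:ball}
For every $d\ge3$ there is a shellable simplicial $d$-ball that is not convex union representable.
\end{theorem}

We use three standard facts: triangulated $2$-discs and $2$-spheres are shellable, the reverse of a shelling of a sphere is a shelling, and stellar subdivisions preserve shellability \cite{PB}.

\begin{lemma}\label{lem:ball}
There is a shellable $3$-ball $B$ whose boundary is that of a tetrahedron, and which contains an induced $4$-cycle $Z_1$ of interior vertices, a $4$-cycle $Z_2$, and a closed edge walk $\mu$, such that
\begin{itemize}
\item[(i)] no vertex of $Z_2$ or $\mu$ lies in $Z_1$ or is adjacent to a vertex of $Z_1$;
\item[(ii)] $\lk(\mu,Z_1)=1$ and $|\lk(Z_2,Z_1)|=9$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a two-bridge presentation of the $(2,18)$ torus link. It consists of a $2$-sphere $S$ and arcs $\gamma_j^+,\gamma_j^-\subseteq S$ from $a_j$ to $b_j$, for $j=1,2$. Arcs with the same superscript are disjoint. Pushing the arcs $\gamma_j^+$ to one side of $S$ and the arcs $\gamma_j^-$ to the other gives two curves with linking number $\pm9$.

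Triangulate $S$ finely, so that $a_1$ and $b_1$ are not adjacent and each $\gamma_j^\pm$ is an edge path in a disc subcomplex $D_j^\pm$, with $D_1^\pm\cap D_2^\pm=\emptyset$. For each sign, let $S^\pm$ be obtained from $S$ by replacing both discs $D_j^\pm$ with cones $u_j^\pm\ast\partial D_j^\pm$. Then
\[
B^\pm=(u_1^\pm\ast D_1^\pm)\cup(u_2^\pm\ast D_2^\pm)\cup(v^\pm\ast S^\pm)
\]
is a $3$-ball with boundary $S$, and $B^+\cup B^-$ is a $3$-sphere. Let $Z_j$ be the cycle $a_j,u_j^+,b_j,u_j^-$. The discs $u_j^\pm\ast\gamma_j^\pm$ show that $Z_1\cup Z_2$ is the given link.

The sphere is shelled in four stages.
\begin{enumerate}
\item Shell the cone $v^+\ast S^+$.
\item Add the facets of each $u_j^+\ast D_j^+$, in the reverse of a shelling order of $D_j^+$.
\item Add the facets of each $u_j^-\ast D_j^-$, in a shelling order of $D_j^-$.
\item Add the facets of $v^-\ast S^-$, in a shelling order of $S^-$ that ends with a triangle disjoint from $Z_1$.
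\end{enumerate}
In stage (2), each triangle of $D_j^+$ meets the union of $\partial D_j^+$ and the earlier triangles in a nonempty union of edges. This follows by reversing a shelling of $D_j^+\cup(u_j^+\ast\partial D_j^+)$. The new facet is attached along the cone over that union. In stages (3) and (4), the new facet is attached along its base triangle and the cones over the edges shared with earlier base triangles. So this is a shelling. Omitting its last facet leaves a shellable ball with $Z_1$ in its interior.

Since $Z_1$ is induced, its complement deformation retracts onto the subcomplex induced on the other vertices. That subcomplex therefore contains a closed walk $\mu$ with $\lk(\mu,Z_1)=1$. Finally, perform a stellar subdivision at each of the edges that now have exactly one endpoint in $Z_1$. This achieves (i) and leaves $Z_1$, $Z_2$, $\mu$, and the boundary unchanged.
\end{proof}

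\begin{proof}[Proof of Theorem \ref{thm:ball}]
Suspensions of shellable balls are shellable balls. By (F3), it therefore suffices to show that the ball $B$ of Lemma \ref{lem:ball} has no representation. Suppose it has one. Each free face of $B$ lies in one of the four boundary triangles, so by (F4) there is a representation $\{U_v\}$ in $\R^3$.

Let $1,2,3,4$ be the boundary vertices. Choose affinely independent points $p_i\in U_{[4]\setminus\{i\}}$, and let $T$ be their convex hull. By (F1), $B$ collapses onto $B_T$. Since $B_T$ contains all free faces of $B$, we have $B_T=B$. Hence the sets $U_v'=U_v\cap C$ also represent $B$, where $C$ is the interior of $T$. Put
\[
O=\bigcup_{v\in Z_1}U'_v,\qquad K=T\setminus\bigcup_{v\notin Z_1}U_v.
\]
The facet of $T$ opposite $p_i$ lies in $U_i$. Thus $K$ is a compact subset of $O$, and $C\setminus K$ is the union of the sets $U'_v$ with $v\notin Z_1$.

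For each edge $\{u,v\}$ of $B$ choose a generic point of $U'_u\cap U'_v$. A closed edge walk $\gamma$ then gives a closed polygon $P(\gamma)$ through the points of its edges, contained in the sets of its vertices. By the nerve theorem, $H_1(O)\cong\Z$ is generated by $P(Z_1)$. Likewise $H_1(C\setminus K)\cong H_1(|B|\setminus|Z_1|)\cong\Z$, where $P(\mu)$ has class $1$ and $P(Z_2)$ has class $\pm9$. Both of these polygons avoid $O$, by Lemma \ref{lem:ball}(i).

We claim that a $1$-cycle $c$ in $C\setminus O$ with $\lk(c,P(Z_1))=0$ is a boundary in $C\setminus K$. Let $N\subseteq O$ be a compact polyhedral neighborhood of $K$. Every $1$-cycle in $N$ is homologous in $O$ to a multiple of $P(Z_1)$, and so has linking number zero with $c$. By Alexander duality in $C\cong\R^3$, the cycle $c$ is a boundary in $C\setminus N$. This proves the claim.

Let $a=\lk(P(\mu),P(Z_1))$ and $b=\lk(P(Z_2),P(Z_1))$. The claim gives $a\ne0$. Applied to $aP(Z_2)-bP(\mu)$, it gives $b=\pm9a$. But $P(Z_1)$ and $P(Z_2)$ are quadrilaterals. The first bounds two triangles, and each of the four edges of the second crosses each triangle at most once. So $|b|\le8$, a contradiction.
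\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

For a code $\C\subseteq2^{[n]}$, let $\Delta(\C)$ be the smallest simplicial complex containing $\C$. The code is \emph{locally perfect} if $\link_{\Delta(\C)}(\sigma)$ is convex union representable for every $\sigma\in\Delta(\C)\setminus\C$. Every convex code is locally perfect \cite[Proposition 9.4]{JN}. Our results determine the cost of this test for sparse codes.

\begin{corollary}
For each fixed $k\ge3$, it is $\ER$-complete to decide whether a code whose codewords have size at most $k$ is locally perfect.
\end{corollary}
\begin{proof}
There are polynomially many links to check, each of dimension less than $k$. So the problem is in $\ER$ by Proposition \ref{prop:criterion} and the proof of Theorem \ref{thm:complete}. The code consisting of the nonempty faces of a $2$-dimensional complex $\Delta$ is locally perfect if and only if $\Delta$ is convex union representable. This gives hardness.
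\end{proof}

Several problems remain. An acyclic $2$-dimensional complex has $O(n^2)$ facets, so $D(n,2)$ lies between linear and quadratic.

\begin{question}
What is the order of growth of $D(n,2)$? More generally, what is the correct exponent for $D(n,k)$?
\end{question}

When $k$ is unbounded, the sentence given by Proposition \ref{prop:criterion} can be exponentially long.

\begin{question}
What is the complexity of deciding convex union representability for complexes of arbitrary dimension given by their facets?
\end{question}

\begin{question}
Is convex union representability $\ER$-hard for simplicial $3$-balls? Is every vertex decomposable ball convex union representable?
\end{question}

Finally, a connected family of open intervals has convex union, so the conclusion of Corollary \ref{cor:gap} fails for $d=1$. By suspension, an example for $d=2$ would give one for every $d\ge2$.

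\begin{question}
Is there a $2$-representable complex $\Delta$ with $\cudim\Delta=3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AFR} N.~Alon, P.~Frankl, and V.~R\"odl, Geometrical realization of set systems and probabilistic communication complexity, in \emph{26th Annual Symposium on Foundations of Computer Science}, IEEE, 1985, 277--280.

\bibitem{Bjorner} A.~Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BT} A.~Bj\"orner and M.~Tancer, Combinatorial Alexander duality---a short and elementary proof, \emph{Discrete Comput. Geom.} 42 (2009), 586--593.

\bibitem{CFS} A.~Chen, F.~Frick, and A.~Shiu, Neural codes, decidability, and a new local obstruction to convexity, \emph{SIAM J. Appl. Algebra Geom.} 3 (2019), 44--66.

\bibitem{HZ} M.~Hachimori and G.~M.~Ziegler, Decompositions of simplicial balls and spheres with knots consisting of few edges, \emph{Math. Z.} 235 (2000), 159--171.

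\bibitem{Jeffs} R.~A.~Jeffs, Embedding dimension phenomena in intersection complete codes, \emph{Selecta Math.} 28 (2022); arXiv:1909.13406.

\bibitem{JN} R.~A.~Jeffs and I.~Novik, Convex union representability and convex codes, \emph{Int. Math. Res. Not.} (2021); arXiv:1808.03992.

\bibitem{KM} J.~Kratochv\'il and J.~Matou\v{s}ek, Intersection graphs of segments, \emph{J. Combin. Theory Ser. B} 62 (1994), 289--315.

\bibitem{KLR} A.~Kunin, C.~Lienkaemper, and Z.~Rosen, Oriented matroids and combinatorial neural codes, \emph{Comb. Theory} 3 (2023), no.~1, \#14.

\bibitem{Lawrence} J.~Lawrence, Lopsided sets and orthant-intersection by convex sets, \emph{Pacific J. Math.} 104 (1983), 155--173.

\bibitem{Matousek} J.~Matou\v{s}ek, Intersection graphs of segments and $\exists\R$, arXiv:1406.2636.

\bibitem{Mnev} N.~E.~Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \emph{Topology and Geometry---Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

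\bibitem{PB} J.~S.~Provan and L.~J.~Billera, Decompositions of simplicial complexes related to diameters of convex polyhedra, \emph{Math. Oper. Res.} 5 (1980), 576--594.

\bibitem{Shor} P.~W.~Shor, Stretchability of pseudolines is NP-hard, in \emph{Applied Geometry and Discrete Mathematics}, Amer. Math. Soc., 1991, 531--554.

\bibitem{Tancer} M.~Tancer, Intersection patterns of convex sets via simplicial complexes: a survey, in \emph{Thirty Essays on Geometric Graph Theory}, Springer, 2013, 521--540.

\bibitem{Wegner} G.~Wegner, $d$-collapsing and nerves of families of convex sets, \emph{Arch. Math.} 26 (1975), 317--321.

\bibitem{Ziegler} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}
\end{document}
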